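\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Common hypercyclic vectors: a short proof]
{A short proof of the existence of common hypercyclic vectors for translation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\la_n)$ be a sequence of non-zero complex numbers which tends to infinity and has, for each
$q>1$, a subsequence with $|\nu_{n+1}|\le q|\nu_n|$ for all $n$. Tsirivas proved that the entire
functions $f$ whose translates $f(z+\la_na)$, $n\ge1$, are dense in the space of entire functions
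for every $a\ne0$ form a dense $G_\de$ set. We give a short proof of this theorem. The nested
partitions of the earlier proofs are replaced by one periodically coloured square grid, and only
the theorems of Baire and Runge are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We begin with the notation. We write $\N=\{1,2,\ldots\}$, and $\ch(\C)$ is the Fr\'echet space of
entire functions with the topology of local uniform convergence. For $f\in\ch(\C)$ and $R>0$ we
put $\|f\|_R:=\max_{|z|\le R}|f(z)|$. Translation by $w\in\C$ is the operator
$T_w(f)(z):=f(z+w)$. Given a sequence $(w_n)$ in $\C$, a function $f$ is \emph{hypercyclic} for
$(T_{w_n})$ if $\{T_{w_n}(f):n\in\N\}$ is dense in $\ch(\C)$. The set of these functions is
denoted by $HC(\{T_{w_n}\})$.

The subject starts with Birkhoff \cite{Bi}, who showed that $HC(\{T_n\})$ is non-empty. Costakis
and Sambarino \cite{CS} found that a generic entire function lies in $HC(\{T_{na}\})$ for all
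$a\ne0$ at once. This led Costakis \cite{Co} to the following problem.

\medskip
\noindent{\bf Question.} If $\la_n\to\infty$, must some entire function belong to
$HC(\{T_{\la_na}\})$ for every $a\in\C\setminus\{0\}$?
\medskip

Exponential growth is an obstruction. The answer is negative if
$\liminf|\la_{n+1}/\la_n|>2$, by a result of Costakis, Tsirivas and Vlachou \cite{CTV}, and for
positive increasing sequences it is negative as soon as $\liminf\la_{n+1}/\la_n>1$, by
\cite[Theorem 1.2]{Ba}. In the positive direction, Tsirivas attached to a sequence
$\Lambda=(\la_n)$ of non-zero complex numbers the index
\[
i(\Lambda):=\inf\Big\{\limsup_{n\to\infty}\Big|\frac{\nu_{n+1}}{\nu_n}\Big|\;:\;
(\nu_n)\text{ is a subsequence of }\Lambda\Big\}
\]
and obtained the following result, the main theorem of \cite{Ts}.

\begin{thm}[Tsirivas]\label{thm1}
Let $\Lambda=(\la_n)$ be a sequence of non-zero complex numbers with $\la_n\to\infty$ and
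$i(\Lambda)=1$. Then
\[
\bigcap_{a\in\C\setminus\{0\}}HC(\{T_{\la_na}\})
\]
is a dense $G_\de$ subset of $\ch(\C)$.
\end{thm}

Our purpose is to give a short proof of Theorem \ref{thm1}, so let us compare it with the earlier
ones. All of them follow the scheme of \cite{CS}. The theorems of Baire and Runge reduce the problem
to a geometric one: cut a set of parameters $a$ into pieces, and multiply each piece by a term of
$\Lambda$ so that the images are small and far apart. In \cite{Ts} this is done for a whole sector,
by a construction in five steps followed by a long verification that certain disks are disjoint.

The closest work, and the simplest earlier proof that we know of, is due to Bayart
\cite[Section 2]{Ba}. He treats positive increasing sequences with a property called (SG), for a
wide class of operator groups indexed by $\R^d$. We take two ideas from him. First, the set of
parameters may be assumed small, with a size that depends on the open set to be visited
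\cite[Corollary 2.3]{Ba}; this also appears in Shkarin \cite[Proposition 2.5]{Sh}. Second, terms
whose ratios stay away from $1$ send such a small set to distant regions. Bayart then splits the
sequence into nested blocks, by an induction on the dimension which controls sums of reciprocals
\cite[Lemma 2.6]{Ba}. From these blocks he builds a non-uniform net, one coordinate at a time
\cite[Theorem 2.8]{Ba}.

The new point here is that no splitting and no adapted net are required. We fix in advance the
number $m^2$ of terms to be used, and take them all with moduli in a single interval $[t,2t]$. They
then dilate by the same amount up to a factor $2$, so one square grid suits them all. We colour the
grid with period $m$ in both directions and give each colour its own term. Two pieces of the same
colour are kept apart by the period, and two pieces of different colours by the moduli of their
terms. The arguments of the $\la_n$ play no role. Periodic colourings are of course a standard
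device, and on the unit circle a cyclic assignment of terms is already used in
\cite[Lemma 3.4]{Sh}.

The proof occupies Sections \ref{sec2}--\ref{sec5} and relies on none of the papers above.
Section \ref{sec6} shows by examples that it gives somewhat more than Theorem \ref{thm1}.

\section{An outline of the proof and notation}\label{sec2}

We shall use only the following property of the sequence $(\la_n)$.

\begin{itemize}
\item[(P)] For every $N\in\N$ there is $q>1$ such that, for arbitrarily large $t$, there are terms
$\mu_1,\ldots,\mu_N$ of $(\la_n)$ with
\[
t\le|\mu_j|\le2t\quad(1\le j\le N),\qquad |\mu_{j+1}|\ge q^2|\mu_j|\quad(1\le j<N).
\]
\end{itemize}

In Section \ref{sec5} we check that the sequences of Theorem \ref{thm1} satisfy (P). Our task is
therefore to prove the next statement.

\begin{thm}\label{thm2}
If $(\la_n)$ satisfies {\rm(P)}, then $\bigcap_{a\in\C\setminus\{0\}}HC(\{T_{\la_na}\})$ is a
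dense $G_\de$ subset of $\ch(\C)$.
\end{thm}

From here to the end of Section \ref{sec4}, $(\la_n)$ is a fixed sequence satisfying (P). Let $\cv$
be the countable family of the open sets
\begin{equation}\label{eqV}
V=\{f\in\ch(\C):\|f-p\|_k<1/k\},
\end{equation}
where $k\in\N$ and $p$ is a polynomial with coefficients in $\Q+i\Q$. A subset of $\ch(\C)$ is dense
if and only if it meets every $V\in\cv$. For $V\in\cv$, $r>0$ and $q>1$ set
\begin{align*}
A(r,q)&:=\{a\in\C: r\le|a|\le qr\},\\
E(V,r,q)&:=\{f\in\ch(\C):\ \forall a\in A(r,q)\ \ \exists n\in\N:\ T_{\la_na}(f)\in V\}.
\end{align*}

\begin{lem}\label{lemopen}
Every set $E(V,r,q)$ is open in $\ch(\C)$.
\end{lem}

\begin{proof}
The maps $(f,a)\mapsto T_{\la_na}(f)$ are continuous, so the set $W$ of pairs $(f,a)$ such that
$T_{\la_na}(f)\in V$ for some $n$ is open in $\ch(\C)\times\C$. Now $f\in E(V,r,q)$ means that
$\{f\}\times A(r,q)\subset W$. Since $A(r,q)$ is compact, this inclusion persists in a
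neighbourhood of $f$.
\end{proof}

\begin{lem}\label{lemdense}
For every $V\in\cv$ there is $q_V>1$ such that $E(V,r,q_V)$ is dense in $\ch(\C)$ for all $r>0$.
\end{lem}

These two lemmas give Theorem \ref{thm2}. Indeed, for each $V$ the annuli $A(q_V^{\,l},q_V)$,
$l\in\Z$, have union $\C\setminus\{0\}$. Hence
\[
\bigcap_{a\in\C\setminus\{0\}}HC(\{T_{\la_na}\})
=\bigcap_{V\in\cv}\ \bigcap_{l\in\Z}E(V,q_V^{\,l},q_V),
\]
and Baire's theorem applies to the right-hand side. It remains to prove Lemma \ref{lemdense}.

\section{Construction of the partition of the annulus}\label{sec3}

\begin{lem}\label{lempart}
Given $\de,L>0$, there is $q>1$ with the following property. For all $r,M>0$, the annulus $A(r,q)$
can be partitioned into finitely many non-empty pieces $Q$, and a term $\la(Q)$ of $(\la_n)$ can be
assigned to each piece, so that
\begin{enumerate}
\item[(a)] $|\la(Q)a-\la(Q)b|\le\de$ for $a,b\in Q$;
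\item[(b)] $|\la(Q)a-\la(Q')b|>L$ for $a\in Q$, $b\in Q'$ and $Q\ne Q'$;
\item[(c)] $|\la(Q)a|>M$ for $a\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h:=\de/3$ and choose $m\in\N$ with $(m-1)h>L$. Let $q$ be given by (P) for $N=m^2$. Given $r$
and $M$, take $t$ and $\mu_1,\ldots,\mu_N$ as in (P), with $t$ so large that $rt>M$ and
$(q-1)rt>L$.

Tile the plane by the squares
\[
\frac ht\,\big([u,u+1)\times[v,v+1)\big),\qquad u,v\in\Z.
\]
Colour each square by the pair $(u\bmod m,\ v\bmod m)$, and number the colours $1,\ldots,N$ in any
order. The pieces $Q$ are the non-empty intersections of the squares with $A(r,q)$. We set
$\la(Q):=\mu_j$ when $Q$ has colour $j$.

Property (a) holds because $2t\cdot\sqrt2\,h/t<\de$, and (c) holds because $rt>M$. For (b), let
$a\in Q$ and $b\in Q'$, where $Q\ne Q'$. If $Q$ and $Q'$ have the same colour $j$, then
$|a-b|\ge(m-1)h/t$, and so
\[
|\mu_ja-\mu_jb|\ge(m-1)h>L.
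\]
Otherwise we may assume that their colours are $j<j'$, and then
\[
|\mu_{j'}b|-|\mu_ja|\ge q^2|\mu_j|\,r-|\mu_j|\,qr\ge(q-1)rt>L.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lemdense}}\label{sec4}

We use Runge's theorem in the following form \cite[Theorem 13.7]{Ru}: if $K\subset\C$ is compact
with connected complement, then every function holomorphic near $K$ is a uniform limit on $K$ of
polynomials. It applies to any finite union of pairwise disjoint closed disks.

Let $V$ be as in \eqref{eqV}. By uniform continuity there is $0<\de\le1$ such that
\begin{equation}\label{equc}
|p(z+\zeta)-p(z)|<\frac1{2k}\qquad\text{for }|z|\le k,\ |\zeta|\le\de.
\end{equation}
Let $q_V$ be the number given by Lemma \ref{lempart} for this $\de$ and $L=2k+2$. Fix $r>0$,
$g\in\ch(\C)$, $R>0$ and $0<\e<1/(2k)$. We must find $f\in E(V,r,q_V)$ with $\|f-g\|_R<\e$.

Take the partition of $A(r,q_V)$ corresponding to $M=R+k+1$. For each piece $Q$ pick a point
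$w_Q\in\la(Q)Q$. By (b) and (c), the closed disks
\[
B:=\{z:|z|\le R\},\qquad B_Q:=\{z:|z-w_Q|\le k+1\}
\]
are pairwise disjoint. So Runge's theorem provides a polynomial $f$ with $\|f-g\|_R<\e$ and
\[
|f(w_Q+z)-p(z)|<\e\qquad\text{for }|z|\le k+1\text{ and every }Q.
\]
Now let $a\in A(r,q_V)$, and let $Q$ be the piece containing $a$. By (a) we have
$\la(Q)a=w_Q+\zeta$ with $|\zeta|\le\de\le1$. For $|z|\le k$, the last display and \eqref{equc} give
\[
|f(z+\la(Q)a)-p(z)|\le|f(w_Q+z+\zeta)-p(z+\zeta)|+|p(z+\zeta)-p(z)|<\frac1k.
\]
Thus $T_{\la(Q)a}(f)\in V$, and so $f\in E(V,r,q_V)$. This proves Lemma \ref{lemdense}, and with it
Theorem \ref{thm2}.\qed

\section{Final step of the proof of Theorem \ref{thm1}}\label{sec5}

Suppose that $\la_n\to\infty$ and $i(\Lambda)=1$. We verify (P). Given $N$, put
$q:=2^{1/(3N+1)}$. Since $i(\Lambda)<q$, there is a subsequence $(\nu_n)$ with
$|\nu_{n+1}|\le q|\nu_n|$ for all $n$. For $x>|\nu_1|$, the first $\nu_n$ with $|\nu_n|\ge x$
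therefore satisfies $|\nu_n|\le qx$. So for every $t>|\nu_1|$ we can choose terms $\mu_j$ with
\[
q^{3j}t\le|\mu_j|\le q^{3j+1}t,\qquad j=1,\ldots,N.
\]
Their moduli lie in $[t,2t]$, and $|\mu_{j+1}|\ge q^2|\mu_j|$. Hence (P) holds, and Theorem
\ref{thm1} follows from Theorem \ref{thm2}.\qed

\section{Examples of sequences with property (P)}\label{sec6}

1) \textit{Sequences with $\la_n\to\infty$ and $|\la_{n+1}/\la_n|\to1$.} These have
$i(\Lambda)=1$. They include $e^{i\theta_n}n^c$ for $c>0$ and $e^{i\theta_n}e^{n^c}$ for $0<c<1$,
with arbitrary real $\theta_n$.

\medskip
2) \textit{Sequences with Bayart's property} (SG) \cite[Definition 2.4]{Ba}. A positive increasing
sequence has this property if, for every $C>0$, there are $\rho>1$ and a subsequence $(\nu_n)$ with
\[
\nu_{n+1}\ge\rho\,\nu_n\quad\text{and}\quad\sum_{l>n}\frac1{\nu_l}>\frac C{\nu_n}
\qquad\text{for all }n.
\]
Given $N$, take $C=2N$ and $q=\sqrt\rho$. If, for all large $t$, the interval $[t,2t]$ contained
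fewer than $N$ of the $\nu_l$, then for large $n$ the above sum would be at most
$\sum_{s\ge0}N/(2^s\nu_n)=C/\nu_n$, a contradiction. So (P) holds, and Theorem \ref{thm2} also
contains \cite[Theorem 2.8]{Ba} in the case of translations on $\ch(\C)$.

\medskip
3) \textit{A sequence with $i(\Lambda)=+\infty$ and without} (SG). Let $\Lambda$ list in increasing
order the elements of the blocks $\{l\cdot s!: l=s,s+1,\ldots,2s\}$, $s\in\N$. The gap after the
$s$-th block has ratio $(s+1)^2/(2s)$, which tends to infinity. Hence every subsequence $(\nu_n)$
has $\limsup\nu_{n+1}/\nu_n=+\infty$. This gives $i(\Lambda)=+\infty$. It also rules out (SG), which
forces $C/\nu_n<\rho/((\rho-1)\nu_{n+1})$ for all $n$. Nevertheless (P) holds: take
$q^2=1+1/(2N)$, let $s$ be any multiple of $N$, and put $t=s\cdot s!$ and $\mu_j=(1+j/N)t$.

\end{document}
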